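# Intersection points of closed geodesics on geometrically finite surfaces: a phase transition at δ = 3/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torkaman proved that the intersection points of the closed geodesics of length at most $T$ equidistribute on a hyperbolic surface of finite area. Torkaman and Zhang added an exponential rate and proposed the infinite-area case as a problem. We settle it for all geometrically finite surfaces. Equidistribution holds, with an exponential rate, if and only if the surface has no cusps or its critical exponent $\delta$ exceeds $3/4$. Otherwise all the mass escapes into the cusps. The number of intersection points is then asymptotic to an explicit multiple of $Te^{3T/2}$ if $\delta=3/4$, and of $e^{3T/2}$ if $\delta<3/4$. We also prove equidistribution in shrinking cusp neighbourhoods, in the optimal range, and for typical individual geodesics.

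## 1. Introduction

### Setting

Let $X=\Gamma\backslash\mathbb H$, where $\Gamma<\mathrm{PSL}_2(\mathbb R)$ is discrete, torsion-free, non-elementary and finitely generated. Let $\delta\in(0,1]$ be its critical exponent. The area of $X$ is finite exactly when $\delta=1$.

Closed geodesics are primitive and oriented. Let $\mathcal G_T$ be the set of those of length at most $T$, and put $\gamma_T=\sum_{\gamma\in\mathcal G_T}\gamma$.

A *line* is an oriented complete geodesic of $\mathbb H$. A *current* is a $\Gamma$-invariant Radon measure on the space $\mathcal L$ of lines. A closed geodesic is identified with the counting measure on its lifts.

Given currents $C,C'$, restrict $C\otimes C'$ to the pairs that cross transversally, and push it forward by $(\lambda,\lambda')\mapsto\lambda\cap\lambda'$. The result descends to the *intersection measure* $I(C,C')$ on $X$, as in [Bo, T]. For closed geodesics it counts intersection points with multiplicity, once for each ordered pair of transverse branches. Put
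$$I_T=I(\gamma_T,\gamma_T).$$
Forgetting orientations only divides $I_T$ by $4$.

Let $\mu$ be the Bowen–Margulis current of length one (see §2), and put $\nu=I(\mu,\mu)$. If $X$ has finite area, then $\nu$ is $2/(\pi\operatorname{area}(X)^2)$ times the area measure [T, §2].

For a measure $m$ we write $m(f)=\int f\,dm$, and $|m|$ for its total mass. We put $\|f\|=\sup|f|+\operatorname{Lip}(f)$. *Vague* convergence means convergence against compactly supported continuous functions. Implied constants depend only on $X$.

### Previous results

* Lalley [La] proved that the self-intersection points of most closed geodesics equidistribute on a closed negatively curved surface.
* Torkaman [T, Theorem 1.1] proved that, in finite area, $I_T/|I_T|$ converges vaguely to normalized area.
* Katz obtained an effective result on closed negatively curved surfaces, as reported in [TZ]. Jung and Sardari [JS] obtained effective arithmetic results on the modular surface.
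* Torkaman and Zhang [TZ, Theorem 1.3] proved equidistribution of $I(\gamma_T,\gamma_{T'})$ in finite area, for $f\in C_c^\infty(X)$. Their error is $O(e^{-\epsilon\min(T,T')})$ times a weighted Sobolev norm of $f$.

The last result is, to our knowledge, the strongest previous form of Torkaman's theorem. The introduction of [TZ] lists geometrically finite surfaces of infinite area as an open direction, in which one might expect a similar equidistribution result. We determine exactly when this expectation is correct.

### New results

For each cusp $p$, choose upper half-plane coordinates in which $p$ lifts to $\infty$, with stabilizer $P=\langle z\mapsto z+1\rangle$. For $Y\ge1$ let
$$U_p(Y)=P\backslash\{\operatorname{Im}z>Y\}\subset X.$$
The *height* $y$ is $\operatorname{Im}z$ on each $U_p(1)$, and $1$ elsewhere. In these coordinates
$$d\mu=|x-x'|^{-2\delta}\,d\sigma_p(x)\,d\sigma_p(x')$$
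for a $1$-periodic measure $\sigma_p$ on $\mathbb R$. Put $m_p=\sigma_p([0,1))$.

Let $\mathcal D_p$ be the multiset of absolute values of the lower-left matrix entries of the double cosets $PgP\ne P$ in $\Gamma$. Define
$$H_p(u)=\sum_{c\in\mathcal D_p}\Big(\frac1c-u\Big)_+,\qquad \Psi_p(u)=\int_0^\infty H_p\big(\sqrt{u^2+v^2}\big)^2\,dv .$$
Throughout, $T,T'\ge1$ and $S=\sinh(T/2)$.

**Theorem 1.** On every $X$, the measures $\delta^2e^{-2\delta T}I_T$ converge vaguely to $\nu\neq0$. Globally there are three cases.

**(a)** Suppose that $X$ has no cusps or that $\delta>3/4$. Then $|\nu|<\infty$, and there is $\kappa>0$ such that, for every bounded Lipschitz function $f$,
$$\delta^2e^{-\delta(T+T')}I(\gamma_T,\gamma_{T'})(f)=\nu(f)+O\big(\|f\|e^{-\kappa\min(T,T')}\big).$$
In particular, $I_T/|I_T|\to\nu/|\nu|$ at an exponential rate.

**(b)** Suppose that $X$ has cusps and $\delta=3/4$. Then
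$$|I_T|\sim\frac{256}{9}\Big(\sum_pm_p^4\Big)\,Te^{3T/2}.$$
Under $I_T/|I_T|$, the variable $(\log y)/T$ converges in law to the uniform distribution on $[0,1/2]$.

**(c)** Suppose that $X$ has cusps and $\delta<3/4$. Then $0<\Psi_p(0)<\infty$ and
$$|I_T|\sim8\Big(\sum_p\Psi_p(0)\Big)\,e^{3T/2}.$$
For every $u>0$, the proportion of intersection points with $y>uS$ tends to $\sum_p\Psi_p(u)/\sum_p\Psi_p(0)$.

In cases (b) and (c), $|\nu|=\infty$ and $I_T/|I_T|\to0$ vaguely.

All three cases occur. For $w>2$, the maps $z\mapsto z+w$ and $z\mapsto z/(wz+1)$ generate a torsion-free subgroup of index two in a Hecke group. Its critical exponent takes every value in $(1/2,1)$ as $w$ varies [Be2, PS].

Part (a) contains the surface equidistribution theorems of [T] and [TZ] quoted above. Parts (b) and (c) come from one formula, valid at all heights and for all exponents.

**Theorem 2.** For every cusp $p$, uniformly in $T\geq1$ and $Y\ge1$,
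$$I_T(U_p(Y))=64S^3\,\Psi_p(Y/S)+O\big(e^{2\delta T}Y^{2-4\delta}\big).$$

**Corollary 3.** Suppose that $X$ has cusps and $\delta>3/4$.

1. If $Y\to\infty$ and $Y=o(e^{T/2})$, then $I_T(U_p(Y))/|I_T|\sim\nu(U_p(Y))/|\nu|$. The condition $o(e^{T/2})$ cannot be relaxed to $O(e^{T/2})$, because $I_T(U_p(Y))=0$ for $Y\ge S$.
2. We have $I_T(f)/|I_T|\to\nu(f)/|\nu|$ for every continuous $f=O(y^a)$ with $a<4\delta-3$. At the endpoint, $\nu(y^{4\delta-3})=\infty$.

The same threshold governs individual geodesics.

**Theorem 4.** There are sets $\mathcal A_T\subset\mathcal G_T$ with $\#\mathcal A_T/\#\mathcal G_T\to1$ such that the following holds uniformly for $\gamma,\gamma'\in\mathcal A_T$, including $\gamma=\gamma'$. In case (a),
$$\sup_{\|f\|\le1}\left|\frac{I(\gamma,\gamma')(f)}{\ell(\gamma)\ell(\gamma')}-\nu(f)\right|\longrightarrow0 .$$
In cases (b) and (c), $|I(\gamma,\gamma')|/(\ell(\gamma)\ell(\gamma'))\to\infty$.

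To our knowledge, Theorem 2, Corollary 3 and Theorem 4 are new even for noncompact surfaces of finite area. Theorem 4 extends Lalley's theorem to those surfaces. We do not try to optimize $\kappa$.

**Sources of the method.** Section 3 follows the mixing method of Margulis and Roblin [M, Ro]; compare the effective results of [MMO]. We include it because we need polynomial dependence on the support of the test function. The use of currents and of cusp excursions follows [Bo] and [T]. The main new step is §5, where the upper bounds for excursions in [T] are replaced by asymptotic formulas uniform in the height.

## 2. Quoted facts

In the disc model $\mathbb D$, a line is the pair $(\xi,\eta)$ of its backward and forward endpoints. Let $x_0\in X$ be the image of $0$. For a current $C$, the product of $C$ with arc length descends to a measure $\widehat C$ on $T^1X$. It is invariant under the geodesic flow $\phi_t$. Its total mass is the *length* $\ell(C)$.

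**(F1) Geometry** [Be1, Be3]. There are finitely many cusps, and the regions $U_p(1)$ are embedded and disjoint. Every $c\in\mathcal D_p$ satisfies $c\ge1$ (Shimizu's lemma). The convex core minus $\bigcup_pU_p(1)$ is compact. The lengths of closed geodesics have a positive lower bound. If there is a cusp, then $\delta>1/2$.

**(F2) Patterson–Sullivan theory** [P, S1, S2, SV]. We have $\#\{g\in\Gamma:d(0,g0)\le R\}\ll e^{\delta R}$. There is a finite measure $\sigma$ on $\partial\mathbb D$, whose support is the limit set, with
$$\sigma(gE)=\int_E|g'|^\delta\,d\sigma\qquad(g\in\Gamma).$$
For some $\beta\in(0,1]$, every arc of length $\epsilon$ has $\sigma$-mass $O(\epsilon^\beta)$. (By the global measure formula, one may take $\beta=2\delta-1$ if there are cusps, and $\beta=\delta$ otherwise.) The current
$$d\mu=|\xi-\eta|^{-2\delta}\,d\sigma(\xi)\,d\sigma(\eta)$$
has finite length. We scale $\sigma$ so that $\ell(\mu)=1$.

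**(F3) Exponential mixing.** There is $\kappa_0\in(0,\delta/2]$ such that, for $F_1,F_2\in C^1_c(T^1X)$ and $t>0$,
$$\widehat\mu(F_1\cdot F_2\circ\phi_t)=\widehat\mu(F_1)\widehat\mu(F_2)+O\big(\|F_1\|_{C^1}\|F_2\|_{C^1}e^{-\kappa_0t}\big).$$
See [Ra] for closed surfaces, [St, SW] for convex cocompact surfaces, and [LP, Theorem 1.1] for surfaces with cusps.

All intersection measures below are supported on the convex core. The limit set has at least four points, so the support of $\mu\otimes\mu$ contains a crossing pair. Hence $\nu\ne0$.

Let $\Phi$ be the Möbius map from $\mathbb D$ to the coordinates at a cusp $p$. Then $\sigma_p=\Phi_*(|\Phi'|^\delta\sigma)$. By (F2) and the chain rule, this measure is $1$-periodic and $0<m_p<\infty$.

## 3. Closed geodesics in a growing region

Write $g\in\Gamma\setminus\{1\}$ as $gz=(Az+B)/(\bar Bz+\bar A)$ with $|A|^2-|B|^2=1$. Define $\tau=\tau(g)$ and $g_\pm\in\partial\mathbb D$ by
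$$e^{\tau}=|A|^2=\cosh^2\frac{d(0,g0)}2,\qquad g_\pm=\frac{g^{\pm1}0}{|g^{\pm1}0|}.$$
Then $\tau(g^{-1})=\tau(g)=d(0,g0)+O(1)$ and $|g_\pm-g^{\pm1}0|\le e^{-\tau}$. We have $g0=B/\bar A$ and $g^{-1}0=-B/A$. Direct calculation gives, for $\zeta\in\partial\mathbb D$,
$$|g'(\zeta)|=\frac{e^{-\tau}}{|\zeta-g^{-1}0|^2},\qquad |g\zeta-g0|=\frac{e^{-\tau}}{|\zeta-g^{-1}0|},\tag{1}$$
and also
$$\operatorname{tr}^2g=e^\tau|g_+-g_-|^2.\tag{2}$$

**Lemma 5.** Put $\kappa_1=\kappa_0/5$. For nonnegative $a,b\in C^1(\partial\mathbb D)$ and all real $R$,
$$\sum_{g\ne1,\ \tau(g)\le R}a(g_-)b(g_+)=\frac{e^{\delta R}}\delta\Big(\sigma(a)\sigma(b)+O\big(\|a\|_{C^1}\|b\|_{C^1}e^{-\kappa_1R}\big)\Big).$$

*Proof.* We may assume that $R$ is large. Fix two limit points and a two-term smooth partition of unity, each term of which vanishes near one of them. After scaling $a,b$ and splitting them with this partition, we may assume the following. Their $C^1$ norms are $O(1)$. There are smooth $a_1,b_1\ge0$, taken from a fixed pair of bump functions, with $\sigma(a_1)=\sigma(b_1)=1$ and
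$$\operatorname{dist}(\operatorname{supp}a_1,\operatorname{supp}b)\gg1,\qquad\operatorname{dist}(\operatorname{supp}b_1,\operatorname{supp}a)\gg1.\tag{3}$$

Use Hopf coordinates $(\xi,\eta,s)$ on $T^1\mathbb D$, where $s=\log\big((1-|z|^2)/|z-\eta|^2\big)$ and $z$ is the base point. The flow $\phi_t$ adds $t$ to $s$, and
$$g(\xi,\eta,s)=(g\xi,g\eta,s-\log|g'(\eta)|).$$
Let $0<\epsilon\le1$. Choose a smooth $w\ge0$ supported in $[-\epsilon/2,\epsilon/2]$, with $\int w=1$ and $\|w\|_{C^1}\ll\epsilon^{-2}$. The function $W(u)=\int w(s)w(s+u)\,ds$ is supported in $[-\epsilon,\epsilon]$, has integral one, and has $C^1$ norm $O(\epsilon^{-2})$. Put
$$F_1=a_1(\xi)b(\eta)|\xi-\eta|^{2\delta}w(s),\qquad F_2=a(\xi)b_1(\eta)|\xi-\eta|^{2\delta}w(s+2\log|\xi-\eta|).$$

These functions are supported in a fixed compact set. Their $\Gamma$-periodizations therefore have $C^1$ norms $O(\epsilon^{-2})$. The $\widehat\mu$-integrals of the periodizations are $\sigma(b)$ and $\sigma(a)$, and their correlation at time $t$ unfolds to
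$$\sum_g\int F_1\cdot (F_2\circ g^{-1}\phi_t)\,d\mu\,ds.$$
After the substitution $\eta=g\zeta$, the term of $g$ is
$$\iint a_1(\xi)b_1(\zeta)\,a(g^{-1}\xi)\,b(g\zeta)\,q^\delta\,W(t+\log q)\,d\sigma(\xi)\,d\sigma(\zeta),\tag{4}$$
where
$$q=|g'(\zeta)|\,|g^{-1}\xi-\zeta|^2=|(g^{-1})'(\xi)|\,|\xi-g\zeta|^2.$$

Let $t\ge t_0$, a large constant. The term $g=1$ then vanishes. For $g\ne1$, compare (4) with the integral obtained by replacing $g^{-1}\xi,\ g\zeta,\ q$ by $g_-,\ g_+,\ e^{-\tau}$. This second integral equals $a(g_-)b(g_+)e^{-\delta\tau}W(t-\tau)$. We claim that wherever either integrand is nonzero,
$$\tau=t+O(1),\qquad|\zeta-g^{-1}0|\gg1,\qquad|\xi-g0|\gg1.\tag{5}$$

For the second integrand, this follows from the support of $W$ and from (3). For the first, some vector $v$ and the vector $g^{-1}\phi_tv$ both lie in the fixed compact set, so $\tau=t+O(1)$. Also $q\asymp e^{-t}$, so (3) gives $|g'(\zeta)|\asymp|(g^{-1})'(\xi)|\asymp e^{-t}$. Now (1) gives (5).

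By (1) and (5),
$$g\zeta=g_++O(e^{-t}),\qquad g^{-1}\xi=g_-+O(e^{-t}),\qquad q=e^{-\tau}(1+O(e^{-t})).$$
The two integrals thus differ by $O(\epsilon^{-2}e^{-(\delta+1)t})$. By (F2), only $O(e^{\delta t})$ elements contribute. So (F3) gives
$$\sum_{g\ne1}a(g_-)b(g_+)e^{-\delta\tau}W(t-\tau)=\sigma(a)\sigma(b)+O(\epsilon^{-4}e^{-\kappa_0t}).$$

Multiply by $e^{\delta t}$ and integrate over $[t_0,R']$. Each product $a(g_-)b(g_+)$ receives a weight between $0$ and $1+O(\epsilon)$. The weight is $1+O(\epsilon)$ if $t_0+1\le\tau\le R'-\epsilon$, and is zero if $\tau>R'+\epsilon$. Taking $R'=R\pm\epsilon$ gives the stated formula with error $O(\epsilon+\epsilon^{-4}e^{-\kappa_0R})$ inside the parentheses. Choose $\epsilon=e^{-\kappa_0R/5}$. ∎

Put $C_T=\delta e^{-\delta T}\gamma_T$ and $\mathcal L_\rho=\{(\xi,\eta):|\xi-\eta|\ge\rho\}$.

**Lemma 6.** Let $0<\rho\le1$ and $\kappa_2=\kappa_1/5$. Then $C_T(\mathcal L_\rho)+\mu(\mathcal L_\rho)\ll\rho^{-2}$. If $\psi$ is Lipschitz on $\partial\mathbb D\times\partial\mathbb D$ and supported in $\mathcal L_\rho$, then
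$$|C_T(\psi)-\mu(\psi)|\ll\rho^{-6}\|\psi\|e^{-\kappa_2T}.$$
In particular, $C_T\to\mu$ vaguely.

*Proof.* Let $g$ be hyperbolic, with axis $(\xi_g,\eta_g)$ and translation length $\ell$. The displacement formula reads
$$\sinh\frac{d(0,g0)}2=\frac{2}{|\xi_g-\eta_g|}\sinh\frac\ell2 .$$
By (F2), there are $O(\rho^{-2}e^{\delta T})$ such elements with $\ell\le T$ and axis in $\mathcal L_\rho$. This proves the mass bound for $C_T$. The bound for $\mu$ is immediate from its definition.

Assume $\|\psi\|\le1$. The number $\gamma_T(\psi)$ is the sum of $\psi(\xi_g,\eta_g)$ over primitive hyperbolic $g$ with $\ell\le T$. Including proper powers changes it by $O(T\rho^{-2}e^{\delta T/2})$. We compare the resulting sum with
$$\Sigma=\sum_{g\ne1,\ |\operatorname{tr}g|\le2\cosh(T/2)}\psi(g_-,g_+).$$
By (2) and (F2), $\Sigma$ has $O(\rho^{-2}e^{\delta T})$ nonzero terms. By the same counts, elements with $|\operatorname{tr}g|\le2\cosh(T/4)$ contribute $O(\rho^{-2}e^{\delta T/2})$ to either sum.

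The remaining elements are hyperbolic with $\ell>T/2$. Apply (1) at $\zeta=\eta_g$, where $|g'|=e^{-\ell}$. This gives $|\eta_g-g0|=e^{-(\tau+\ell)/2}$. Since $e^\tau\ge e^\ell/4$, we get $|\eta_g-g_+|\ll e^{-T/2}$. Likewise $|\xi_g-g_-|\ll e^{-T/2}$. As $\delta\le1$, it follows that
$$\gamma_T(\psi)=\Sigma+O(T\rho^{-2}e^{\delta T/2}).\tag{6}$$

Put $\theta=e^{-\kappa_2T}/10$ and $\epsilon=\rho\theta$. Take a smooth partition of unity $(a_i)$ on $\partial\mathbb D$ with $O(1/\epsilon)$ members, each with support of diameter at most $\epsilon$ and $C^1$ norm $O(1/\epsilon)$. Choose $x_i\in\operatorname{supp}a_i$.

Only pairs with $D_{ij}=|x_i-x_j|\ge\rho/2$ are relevant. On the support of such a product $a_i\otimes a_j$, we have $|\xi-\eta|=D_{ij}e^{O(\theta)}$ and $\psi=\psi(x_i,x_j)+O(\theta)$. By (2), the trace condition there lies between two conditions of the form $\tau\le T-2\log D_{ij}\pm O(\theta)$. Lemma 5 gives
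$$\delta e^{-\delta T}\sum_{g\neq 1,\ |\operatorname{tr}g|\le2\cosh(T/2)}a_i(g_-)a_j(g_+)=(1+O(\theta))\,\mu(a_i\otimes a_j)+O(\rho^{-2}\epsilon^{-2}e^{-\kappa_1T}).$$
Summing over the $O(\epsilon^{-2})$ relevant pairs yields
$$\delta e^{-\delta T}\Sigma=\mu(\psi)+O(\rho^{-2}\theta+\rho^{-2}\epsilon^{-4}e^{-\kappa_1T})=\mu(\psi)+O(\rho^{-6}\theta).$$
Together with (6), this proves the lemma. ∎

## 4. Intersections in a ball

**Proposition 7.** Put $\kappa_3=\beta\kappa_2/2$.

1. If $R\ge1$ and $f$ is Lipschitz and supported in the closed ball $B(x_0,R)$, then
$$I(C_T,C_{T'})(f)=\nu(f)+O\big(\|f\|e^{11R-\kappa_3\min(T,T')}\big).$$
2. If currents $Q_n,Q_n'$ converge vaguely to $\mu$, then $I(Q_n,Q_n')\to\nu$ vaguely.

*Proof.* Assume $\|f\|\le1$, and regard $f$ as a $\Gamma$-invariant function on $\mathbb D$. Set
$$\chi(z)=\min\{1,(R+1-d(0,z))_+\},\qquad\tilde f=\frac{f\chi}{\max\{1,\sum_g\chi\circ g\}}.$$
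Then $\sum_g\tilde f\circ g=f$, $|\tilde f|\le1$, and $\tilde f$ is supported in $B(0,R+1)$. By packing, any ball of radius $R+2$ contains $O(e^R)$ points of $\Gamma0$. Hence $\operatorname{Lip}(\tilde f)\ll e^R$.

Define $\Theta$ on $(\partial\mathbb D)^4$ to be $\tilde f(\lambda\cap\lambda')$ at crossing pairs of lines, and zero elsewhere. For all currents $C,C'$,
$$I(C,C')(f)=(C\otimes C')(\Theta).$$
The function $\Theta$ is supported in $\mathcal L_{2\rho}\times\mathcal L_{2\rho}$, where $\rho=e^{-R-1}$.

Let $\Delta$ be the least distance from an endpoint of $\lambda$ to an endpoint of $\lambda'$. On $\{\Delta>0\}$, the property of crossing is locally constant. So $\Theta$ is continuous off the $\mu\otimes\mu$-null set $\{\Delta=0\}$. It is also bounded and compactly supported in $\mathcal L\times\mathcal L$. This proves part 2.

For part 1, pass to the Klein model, where lines are chords. Each angle between two crossing chords is half the sum of two opposite arcs, so it is at least $\Delta$. Moving the endpoints at unit speed therefore moves the crossing point at Euclidean speed $O(1/\Delta)$. On $B(0,R+2)$, hyperbolic length is at most $\cosh^2(R+2)$ times Euclidean length. Thus $\Theta$ has local Lipschitz constant $O(e^{3R}/\Delta)$ on $\{\Delta>0\}$.

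For $0<\epsilon\le1$ put
$$\omega=\min\{1,(\Delta/\epsilon-1)_+\},\qquad\vartheta(\xi,\eta)=\min\{1,(|\xi-\eta|/\rho-1)_+\},$$
$$\Theta_1=\omega\Theta,\qquad\Theta_2=(1-\omega)\,\vartheta\otimes\vartheta.$$
Then $|\Theta-\Theta_1|\le\Theta_2$. Both $\Theta_j$ are supported in $\mathcal L_\rho\times\mathcal L_\rho$ and satisfy $\|\Theta_j\|\ll e^{3R}/\epsilon$.

Put $t=\min(T,T')$. Applying Lemma 6 in one variable at a time gives
$$|(C_T\otimes C_{T'}-\mu\otimes\mu)(\Theta_j)|\ll\rho^{-8}e^{3R}\epsilon^{-1}e^{-\kappa_2t}\qquad(j=1,2).$$
By (F2),
$$(\mu\otimes\mu)(\Theta_2)\le\rho^{-4}\sigma^{\otimes4}\{\Delta\le2\epsilon\}\ll\rho^{-4}\epsilon^\beta.$$
The total error is $O\big(e^{11R}(\epsilon^\beta+\epsilon^{-1}e^{-\kappa_2t})\big)$. Choose $\epsilon=e^{-\kappa_2t/2}$. ∎

## 5. Intersections in a cusp

Fix a cusp $p$ and its coordinates, and recall that $\delta>1/2$. Neither $\mu$ nor any closed geodesic gives mass to vertical lines. Indeed, $\sigma$ has no atoms, and in a discrete group no hyperbolic element fixes a parabolic fixed point.

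The other lines are Euclidean semicircles. For a current $C$, put
$$E_C(r)=C\{\text{semicircles with centre in }[0,1)\text{ and radius}>r\}.$$
Any other fundamental domain for $P$ gives the same number. Write $E_T=E_{\gamma_T}$. For $r\geq 1$, this counts the excursions of $\gamma_T$ above height $r$.

**Lemma 8.** Let $Y\ge1$. Suppose that $C,C'$ give no mass to vertical lines and that $E_C(Y),E_{C'}(Y)<\infty$. Then
$$I(C,C')(U_p(Y))=4\int_0^\infty E_C\big(\sqrt{Y^2+v^2}\big)\,E_{C'}\big(\sqrt{Y^2+v^2}\big)\,dv+O\big(E_C(Y)E_{C'}(Y)\big).$$
In particular, the left side is infinite exactly when the integral is.

*Proof.* The left side is the mass of the pairs crossing above height $Y$, taken modulo simultaneous translation by $P$. We may therefore require the first centre to lie in $[0,1)$.

A semicircle with centre $x_1$ and radius $r>Y$ has equation
$$(x-x_1)^2+(y^2-Y^2)=w^2,\qquad w=\sqrt{r^2-Y^2}.$$
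In the coordinates $(x,\sqrt{y^2-Y^2})$, its part above height $Y$ is a semicircle of radius $w$. Two such lines therefore cross above height $Y$ exactly when
$$|w-w'|<|x_1-x_1'|<w+w'.$$
This confines $x_1'$ to two open intervals, each of length $2\min(w,w')$. So the number of integer translates of the second line that cross the first above height $Y$ differs from $4\min(w,w')$ by at most $2$.

Integrate over the pairs with both centres in $[0,1)$ and both radii greater than $Y$. The lemma follows from
$$\min(w,w')=\int_0^\infty\mathbf 1_{w>v}\mathbf 1_{w'>v}\,dv.\qquad∎$$

To compute $E_\mu$, use the fundamental domain in which the backward endpoint lies in $[0,1)$. Since $\sigma_p$ is periodic and $2\delta>1$, the number $E_\mu(r)$ is finite for $r>0$. As $r\to\infty$,
$$E_\mu(r)=\int_{[0,1)}\int_{|x'-x|>2r}\frac{d\sigma_p(x')\,d\sigma_p(x)}{|x-x'|^{2\delta}}\sim\frac{2m_p^2(2r)^{1-2\delta}}{2\delta-1}=\delta\,4^{1-\delta}h_p\,r^{1-2\delta},\tag{7}$$
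where
$$h_p=\frac{m_p^2}{\delta(2\delta-1)}.$$

**Lemma 9.** Uniformly in $T\ge1$ and $r\ge1$,
$$E_T(r)=4S\,H_p(r/S)+O(e^{\delta T}r^{-2\delta}),\qquad E_T(r)\ll e^{\delta T}r^{1-2\delta}.\tag{8}$$
Also $E_T(r)=0$ for $r\ge S$. The function $H_p$ is continuous on $(0,\infty)$ and vanishes on $[1,\infty)$. It satisfies
$$H_p(u)\ll u^{1-2\delta}\quad(u>0),\qquad H_p(u)\sim h_pu^{1-2\delta}\quad(u\to0).\tag{9}$$

*Proof.* **Double cosets.** Let $N(x)=\#\{c\in\mathcal D_p:c\le x\}$. It vanishes for $x<1$. Each nontrivial double coset has a representative $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ with $c\ge1$ and $0\le a,d<c$. Then $|b|\le c$, so
$$2\cosh \operatorname{dist}(i,gi)=a^2+b^2+c^2+d^2\le4c^2.$$
By (F2), $N(x)\ll x^{2\delta}$. The identity $H_p(u)=\int_u^\infty N(1/v)\,dv$ now gives all the claims about $H_p$ except the asymptotic formula.

**One double coset.** Normalize signs by $c>0$, and let $\pi_0$ be the unit translation. The element $\pi_0^jg\pi_0^k$ is $P$-conjugate to $g\pi_0^{j+k}$ and has trace $a+d+(j+k)c$. So the trace is a bijection from the $P$-conjugacy classes in $PgP$ onto $a+d+c\mathbb Z$.

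An element of this double coset with trace $t$, $|t|>2$, and translation length $\ell$ has an axis of radius
$$\frac{\sqrt{t^2-4}}{2c}=\frac{\sinh(\ell/2)}c .$$
This radius lies in $(0,R]$ exactly when $2<|t|\le2\sqrt{1+c^2R^2}$. The number of such classes is
$$\frac4c\big(\sqrt{1+c^2R^2}-1\big)+O(1)=4R+O(1).$$
The implied constant is absolute because $c\ge1$. Finally, $\ell\le T$ holds exactly when the radius is at most $S/c$.

**Summation.** Let $E_T^*(r)$ count the $P$-conjugacy classes of all hyperbolic elements with $\ell\le T$ and radius greater than $r$. It vanishes for $r\ge S$, and
$$E_T^*(r)=\sum_{c\in\mathcal D_p,\ c<S/r}\big(4(S/c-r)+O(1)\big)=4S\,H_p(r/S)+O\big((S/r)^{2\delta}\big).$$
In particular, $E^*_T(r)\ll e^{\delta T}r^{1-2\delta}$ for all $T>0$ and $r\ge1$.

The number $E_T(r)$ counts the primitive classes among these. A proper power has a primitive root of length at most $T/2$ with the same axis, and each root has $O(T)$ relevant powers. Hence
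$$0\le E_T^*(r)-E_T(r)\ll T\,E^*_{T/2}(r).$$
The right side vanishes unless $r<e^{T/4}$. In that range it is
$$\ll Te^{\delta T/2+T/4}r^{-2\delta}\ll e^{\delta T}r^{-2\delta},$$
because $\delta>1/2$. This proves (8).

**The constant in (9).** Fix $1\le r<R$. The set of lines with centre in $[0,1)$ and radius in $(r,R]$ is relatively compact in $\mathcal L$. Its boundary is $\mu$-null, because $\sigma_p$ has no atoms. By Lemma 6, its $C_T$-mass tends to its $\mu$-mass.

By (8), $E_{C_T}(R)\ll R^{1-2\delta}$ uniformly in $T$. Letting $R\to\infty$ gives $E_{C_T}(r)\to E_\mu(r)$. Equivalently,
$$S^{-2\delta}E_T(r)\to4^\delta E_\mu(r)/\delta.$$
With $u=r/S$, formula (8) reads
$$u^{2\delta-1}H_p(u)=\tfrac14r^{2\delta-1}S^{-2\delta}E_T(r)+O(1/r).$$
Let $T\to\infty$ through real values. The upper and lower limits of $u^{2\delta-1}H_p(u)$ as $u\to0$ are then both
$$\delta^{-1}4^{\delta-1}r^{2\delta-1}E_\mu(r)+O(1/r).$$
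By (7), this tends to $h_p$ as $r\to\infty$. ∎

**Proof of Theorem 2.** By (8) and (9),
$$E_T(r)^2=16S^2H_p(r/S)^2+O(e^{2\delta T}r^{1-4\delta}).$$
Insert this in Lemma 8. After rescaling $v$ by $S$, the main term is $64S^3\Psi_p(Y/S)$. Since $4\delta-1>1$, the error is
$$\ll e^{2\delta T}\int_0^\infty(Y^2+v^2)^{(1-4\delta)/2}\,dv+E_T(Y)^2\ll e^{2\delta T}Y^{2-4\delta}.\qquad∎$$

## 6. The three regimes

**Proof of Theorem 1.** The vague convergence follows from Proposition 7. In particular, $I_T(K)=O_K(e^{2\delta T})$ for every compact $K$.

By Lemma 8 and (7), $\nu(U_p(1))$ is finite exactly when
$$J=\int_0^\infty(1+v^2)^{1-2\delta}\,dv$$
is finite, that is, when $\delta>3/4$. With (F1), this proves all the assertions about the finiteness of $|\nu|$.

**(a)** If there are no cusps, multiply $f$ by a fixed compactly supported Lipschitz function equal to one on the convex core, and apply Proposition 7.

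Otherwise $\delta>3/4$, and Lemma 8, (7) and (8) give
$$I(C_T,C_{T'})(U_p(Y))+\nu(U_p(Y))\ll Y^{3-4\delta},\tag{10}$$
uniformly in $T,T',Y\ge1$. Let $\chi_R(x)=\min\{1,(R-d(x,x_0))_+\}$. By (F1), there is $R_0\geq1$ such that, for $R\ge R_0$, every point of the convex core with $\chi_R\ne1$ has height greater than $e^{R-R_0}$.

Apply Proposition 7 to $f\chi_R$, and (10) to $f(1-\chi_R)$. With $t=\min(T,T')$, this gives
$$|I(C_T,C_{T'})(f)-\nu(f)|\ll\|f\|\big(e^{11R-\kappa_3t}+e^{-(4\delta-3)R}\big).$$
Choose $R=R_0+\kappa_3t/12$. This proves the estimate with $\kappa=(4\delta-3)\kappa_3/12$. Dividing by the same estimate for $f=1$ gives the normalized statement.

In the remaining cases, (F1) and Theorem 2 with $Y=1$ give
$$|I_T|=64S^3\sum_p\Psi_p(1/S)+O(e^{2\delta T}),\qquad64S^3\sim8e^{3T/2}.\tag{11}$$

**(b)** Here $H_p(s)^2\sim h_p^2/s$ as $s\to0$, and $H_p(s)=0$ for $s\ge1$. For fixed $\epsilon>0$,
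$$\int_0^\epsilon(u^2+v^2)^{-1/2}\,dv=\log(1/u)+O_\epsilon(1)\qquad(u\to0).$$
The range $v>\epsilon$ contributes $O_\epsilon(1)$ to $\Psi_p(u)$. Letting $u\to0$ and then $\epsilon\to0$, we obtain
$$\Psi_p(u)\sim h_p^2\log(1/u).$$
By (11), $|I_T|\sim4\big(\sum_ph_p^2\big)Te^{3T/2}$. Since $h_p=8m_p^2/3$, this is the stated formula.

For $0\le s<1/2$, Theorem 2 with $Y=e^{sT}$ shows that the proportion of points with $\log y>sT$ tends to $1-2s$. This is the uniform law on $[0,1/2]$.

**(c)** By (9),
$$H_p\big(\sqrt{u^2+v^2}\big)^2\ll v^{2-4\delta}\mathbf 1_{v\le1},$$
and the right side is integrable because $\delta<3/4$. So $\Psi_p$ is finite and continuous on $[0,\infty)$. Also $\Psi_p(0)>0$, since $\mathcal D_p$ is nonempty.

As $2\delta<3/2$, formula (11) gives the asymptotic for $|I_T|$. Theorem 2 with $Y=uS$ has error $O_u(e^T)$, which gives the limit law for the height.

In both (b) and (c), $e^{2\delta T}=o(|I_T|)$. Hence $I_T(K)/|I_T|\to0$ for every compact $K$. ∎

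**Proof of Corollary 3.** By (9) and dominated convergence, $\Psi_p(u)\sim Jh_p^2u^{3-4\delta}$ as $u\to0$. If $Y\to\infty$ and $Y/S\to0$, Theorem 2 therefore gives
$$I_T(U_p(Y))\sim64Jh_p^2\,S^{4\delta}\,Y^{3-4\delta}.$$
Lemma 8 and (7) give
$$\nu(U_p(Y))\sim64Jh_p^2\,\delta^22^{-4\delta}\,Y^{3-4\delta}.\tag{12}$$
The ratio of these two quantities is asymptotic to $\delta^{-2}e^{2\delta T}\sim|I_T|/|\nu|$. The vanishing for $Y\ge S$ follows from Lemma 9. This proves part 1.

By (10), the function $y^a$ is uniformly integrable with respect to the measures $I(C_T,C_T)$ whenever $a<4\delta-3$. With Theorem 1(a), this gives the convergence in part 2. The divergence at the endpoint follows from (12). ∎

## 7. Individual geodesics

**Proof of Theorem 4.** We first note that $\widehat C_T\to\widehat\mu$ against bounded continuous functions. This is Roblin's theorem [Ro], and it also follows from the above. Lemma 6 gives vague convergence. A semicircle of radius $r>Y$ spends time $2\operatorname{arccosh}(r/Y)$ above height $Y$. So the $\widehat C_T$-mass over $U_p(Y)$ is
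$$2\int_Y^\infty\frac{E_{C_T}(r)}{\sqrt{r^2-Y^2}}\,dr\ll Y^{1-2\delta},$$
which gives tightness. In particular, $L_T:=\ell(\gamma_T)\sim e^{\delta T}/\delta$.

For large $T$, give $\gamma\in\mathcal G_T$ the probability $\mathbb P_T(\gamma)=\ell(\gamma)/L_T$. Write $\mathbb E_T$ for expectation and $\bar\gamma=\gamma/\ell(\gamma)$.

**Step 1: most geodesics are close to $\mu$.** This is the standard argument from ergodicity. For $F\in C_c(T^1X)$, put $F_s=s^{-1}\int_0^sF\circ\phi_t\,dt$. Flow invariance gives
$$\mathbb E_T\left|\frac{\widehat\gamma(F)}{\ell(\gamma)}-\widehat\mu(F)\right|\le\frac{\widehat\gamma_T\big(|F_s-\widehat\mu(F)|\big)}{L_T}\ \xrightarrow[T\to\infty]{}\ \widehat\mu\big(|F_s-\widehat\mu(F)|\big).$$
The last quantity tends to zero as $s\to\infty$, because $\widehat\mu$ is ergodic by (F3).

Every functional $C\mapsto C(\psi)$ with $\psi\in C_c(\mathcal L)$ has the form $C\mapsto\widehat C(F)$: periodize $\psi$ times a bump function in the flow coordinate. Hence
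$$\mathbb P_T(\bar\gamma\in\mathcal U)\to1\quad\text{for every vague neighbourhood }\mathcal U\text{ of }\mu.\tag{13}$$

**Step 2: control of the cusps in case (a).** If there are no cusps, put $V=0$. Otherwise $\delta>3/4$, so we can fix $a$ with $1/2<a<2\delta-1$. Define
$$V(\gamma)=\frac1{\ell(\gamma)}\sum_p\sum_\lambda r(\lambda)^a.$$
The inner sum runs over the lifts of $\gamma$, in the coordinates at $p$, with centre in $[0,1)$ and radius $r(\lambda)>1$.

By (8) and partial summation, $\mathbb E_TV\ll1$. Thus $\mathbb P_T(V>k)\ll1/k$. If $V(\gamma)\le k$, then $E_{\bar\gamma}(r)\le kr^{-a}$ for all $r\ge1$, in every cusp. Lemma 8 then shows that
$$V(\gamma),V(\gamma')\le k\quad\Longrightarrow\quad I(\bar\gamma,\bar\gamma')(U_p(Y))\ll k^2Y^{1-2a}.\tag{14}$$
This includes the case $\gamma=\gamma'$.

**Step 3: choice of $\mathcal A_T$.** In case (a), fix an integer $k\geq 1$. We claim that there is a vague neighbourhood $\mathcal U_k$ of $\mu$ such that
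$$\sup_{\|f\|\le1}|I(\bar\gamma,\bar\gamma')(f)-\nu(f)|\le1/k$$
whenever $\bar\gamma,\bar\gamma'\in\mathcal U_k$ and $V(\gamma),V(\gamma')\le k$.

Suppose not. The vague topology is metrizable, so there is a sequence of counterexamples with $\bar\gamma_n,\bar\gamma_n'\to\mu$. Their intersection measures converge vaguely to $\nu$ by Proposition 7. They are tight by (14) and (F1). By Arzelà–Ascoli on compact sets, they converge uniformly on $\{\|f\|\le1\}$. This contradiction proves the claim.

By (13) and Step 2, the set $\{\gamma\in\mathcal G_T:\bar\gamma\in\mathcal U_k,\ V(\gamma)\le k\}$ has probability $1-O(1/k)$ once $T$ is large in terms of $k$. Let $\mathcal A_T$ be this set, with $k=k(T)\to\infty$ sufficiently slowly. Then $\mathbb P_T(\mathcal A_T)\to1$, and the required uniform convergence holds.

In cases (b) and (c) we have $|\nu|=\infty$. Choose $f_k\in C_c(X)$ with $0\le f_k\le1$ and $\nu(f_k)>k$. By Proposition 7, there is a neighbourhood $\mathcal U_k$ of $\mu$ such that
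$$|I(\bar\gamma,\bar\gamma')|\ge I(\bar\gamma,\bar\gamma')(f_k)>k\qquad\text{for all }\bar\gamma,\bar\gamma'\in\mathcal U_k.$$
Define $\mathcal A_T$ as before, without the condition on $V$. Again $\mathbb P_T(\mathcal A_T)\to1$, by (13).

**Step 4: removing the length weights.** We have $\#\mathcal G_T\ge L_T/T$, and $\#\mathcal G_{T/2}\ll L_{T/2}$ by (F1). Therefore
$$\#(\mathcal G_T\setminus\mathcal A_T)\le\#\mathcal G_{T/2}+\frac{2L_T}{T}\,\mathbb P_T(\mathcal G_T\setminus\mathcal A_T)=o(\#\mathcal G_T).\qquad∎$$
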